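\documentclass[11pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\la}{\lambda}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\title{\bf Partition function of the SOS model with reflecting end\\ without the reflection equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Filali--Kitanine determinant formula for the trigonometric SOS model with a reflecting end and domain wall boundary conditions. The dependence of the partition function on the spectral parameter of the outermost double row is obtained by counting dimensions, and a single recursion relation then fixes the result. The proof uses neither the reflection equation, nor the crossing symmetry, nor the Drinfeld twist. Its only external input is the dynamical Yang--Baxter equation for the bulk weights.
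\end{abstract}

\section{Introduction}

The open XXZ chain with non-diagonal boundary terms is mapped by a gauge transformation to a trigonometric SOS model with diagonal boundary weights \cite{CaoLSW03,YanZ07}. The study of its Bethe vectors leads to the partition function of this model with one reflecting end and {\it domain wall} conditions on the three other sides. This partition function is the subject of the present paper.

For the six-vertex model, Korepin \cite{Kor82} characterized the domain wall partition function by its symmetry, its degree and a recursion relation, and Izergin \cite{Ize87} solved these conditions by a determinant. Tsuchiya \cite{Tsu98} extended the method to a lattice with a reflecting end (see also \cite{Kup02}). For the SOS model without reflection Rosengren \cite{Ros09} obtained a sum of determinants. Filali and Kitanine \cite{FilK10} found that with a reflecting end one determinant is again enough.

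Their proof rests on six properties of the partition function. Two of them need a substantial preparation. The symmetry in the row parameters is derived from the reflection equation through the dynamical reflection algebra. The behaviour under $\la\to-\la-\eta$ is derived from the dynamical crossing relation and the commutation relations of the bulk operators. With these symmetries and two recursion relations, a polynomial of degree $2N+2$ is interpolated at $4N$ points. The later proofs of Filali \cite{Fil11} and of Yang et al.\ \cite{YanCFHHSZ11} use the crossing relation and the explicit form of the creation operator in the basis given by the factorizing Drinfeld twist \cite{MaiS00}. The functional equations of Lamers \cite{Lam15}, and the linear systems of Belliard and Pimenta \cite{BelP26} for the rational six-vertex model, start from the reflection algebra.

Here we show that none of these tools is needed. The outermost double row of a lattice with $N$ columns is described by only $N$ functions of its spectral parameter. The space they span does not depend on the order of the columns, and one of them is an explicit product. Permuting the columns in this product gives $N$ independent functions, and so determines the space. After this, a polynomial of degree $N-1$ has to be interpolated at $N$ points. We never exchange two rows or reverse one.

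The general scheme remains that of Korepin and Izergin. The column symmetry and the recursion relation appear in \cite{FilK10}, and we prove both below. The space of functions just mentioned can be read from the twisted operators of \cite{Fil11,YanCFHHSZ11}, and the use of one extremal component together with exchange relations is familiar from \cite{MaiS00,DiFZ05}. Our contribution is the dimension count and the observation that it makes the boundary algebra unnecessary.

Section 2 describes the model and gives three elementary formulas for the double row operator. In Section 3 we deduce three properties which characterize the partition function, and we check them for the determinant.

\section{SOS model and double row monodromy matrix}

The lattice has $N$ vertical lines with parameters $\xi_1,\dots,\xi_N$ and $2N$ horizontal lines. The horizontal lines are joined in pairs at the reflecting end, and the pairs carry parameters $\la_1,\dots,\la_N$. The height along the reflecting end is $\theta$, and column $N$ is the nearest to it. Across each edge the height changes by $\pm\eta$, which is recorded by a spin $\pm$.

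We write $[t]=\sinh t$ and use repeatedly the identity
\begin{equation}\label{trig}
[s][s+c]-[t][t+c]=[s-t][s+t+c].
\end{equation}
All our formulas are identities between meromorphic functions, so we may suppose that the parameters are generic.

\subsection{The weights and their properties}

In the basis $++,\,+-,\,-+,\,--$ of $\mathbb{C}^2\otimes\mathbb{C}^2$ the bulk weights form the matrix
\begin{equation}
R(\la;\theta)=
\begin{pmatrix}
a&0&0&0\\
0&b_+&c_+&0\\
0&c_-&b_-&0\\
0&0&0&a
\end{pmatrix},
\qquad
\begin{aligned}
a&=[\la+\eta],\\
b_\pm&=[\la][\theta\mp\eta]/[\theta],\\
c_\pm&=[\eta][\theta\mp\la]/[\theta].
\end{aligned}
\end{equation}
We put $r(\theta)=[\theta-\eta]/[\theta]$, so that $b_+=[\la]\,r(\theta)$. The weights of the reflecting end form the matrix $\cK=\operatorname{diag}(\cK_+,\cK_-)$, where
\begin{equation}
\cK_+(\la)=\frac{[\theta+\zeta-\la]}{[\theta+\zeta+\la]},\qquad
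\cK_-(\la)=\frac{[\zeta-\la]}{[\zeta+\la]}.
\end{equation}

By inspection, $R_{12}$ commutes with $\sigma_1^z+\sigma_2^z$ (the ice rule), and $R_{12}(0;\theta)=[\eta]P_{12}$, where $P_{12}$ permutes the two spaces. The only result we quote is the dynamical Yang--Baxter equation \cite{Bax73,Fel95},
\begin{align}
R_{12}(\mu_1-\mu_2;\theta-\eta\sigma_3^z)&R_{13}(\mu_1-\mu_3;\theta)R_{23}(\mu_2-\mu_3;\theta-\eta\sigma_1^z)\nonumber\\
={}&R_{23}(\mu_2-\mu_3;\theta)R_{13}(\mu_1-\mu_3;\theta-\eta\sigma_2^z)R_{12}(\mu_1-\mu_2;\theta).\label{DYBE}
\end{align}

\subsection{The double row operator}

Label the horizontal space by $0$ and put $\theta_k=\theta-\eta\sum_{i>k}\sigma_i^z$. The double row monodromy matrix \cite{Skl88,FilK10} is $\cT(\la)=T(\la)\cK(\la)\widehat T(\la)$, where $\cK$ acts in the space $0$ and
\begin{align*}
T(\la)&=R_{01}(\la-\xi_1;\theta_1)\cdots R_{0N}(\la-\xi_N;\theta_N),\\
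\widehat T(\la)&=R_{N0}(\la+\xi_N;\theta_N)\cdots R_{10}(\la+\xi_1;\theta_1).
\end{align*}
We need only its entry $\cB(\la)=\bra{+_0}\cT(\la)\ket{-_0}$. By the ice rule it lowers the number of up spins by one. We use the variables
\[
x=x(\la)=[\la][\la+\eta],\qquad x_i=x(\la_i),\qquad u_j=x(\xi_j),\qquad v_j=x(-\xi_j),
\]
for which (\ref{trig}) gives
\begin{equation}\label{uv}
x-u_j=[\la-\xi_j][\la+\xi_j+\eta],\qquad x-v_j=[\la+\xi_j][\la-\xi_j+\eta].
\end{equation}

\medskip
{\bf 1. One column.} For $N=1$ we have
\begin{equation}\label{one}
\cB(\la)\ket{+}=r(\theta)f(\la)g(\xi_1)\ket{-},
\end{equation}
where
\[
f(\la)=\frac{[\eta][2\la]}{[\zeta+\la][\theta+\zeta+\la]},\qquad g(\xi)=[\zeta-\xi][\theta+\zeta+\xi].
\]
Indeed, the two configurations have weights $b_+(\la-\xi_1)\cK_+c_-(\la+\xi_1)$ and $c_+(\la-\xi_1)\cK_-b_+(\la+\xi_1)$, so (\ref{one}) amounts to
\begin{equation}\label{factor}
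\frac{[\eta]}{[\theta]}\sum_{\pm}\cK_\pm(\la)\,[\la\mp\xi][\theta\pm\la+\xi]=f(\la)g(\xi).
\end{equation}
Clear the denominators, cancel $[\eta]$ and put $w_t=[t][t+\theta]$. By (\ref{trig}) this relation becomes
\[
(w_\zeta-w_{-\la})(w_\la-w_\xi)+(w_\zeta-w_\la)(w_\xi-w_{-\la})=(w_\la-w_{-\la})(w_\zeta-w_\xi),
\]
which holds for any four numbers.

\medskip
{\bf 2. Removing the first column.} Let a prime denote the operators built on the columns $2,\dots,N$. Then
\begin{align}
\bra{+_1}\,\cB(\la)&=(x-v_1)\,\bra{+_1}\otimes\cB'(\la)\,r(\theta_1),\label{up}\\
\cB(\la)\,\ket{-_1}&=(x-u_1)\,\ket{-_1}\otimes r(\theta_1)\,\cB'(\la).\label{down}
\end{align}
To see this, write $\cT=R_{01}(\la-\xi_1;\theta_1)\,\cT'\,R_{10}(\la+\xi_1;\theta_1)$. In each case the ice rule freezes both outer factors:
\begin{align*}
\bra{+_0+_1}R_{01}&=[\la-\xi_1+\eta]\bra{+_0+_1},&
\bra{+_1}R_{10}\ket{-_0}&=[\la+\xi_1]\,r(\theta_1)\ket{-_0}\bra{+_1},\\
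R_{10}\ket{-_0-_1}&=[\la+\xi_1+\eta]\ket{-_0-_1},&
\bra{+_0}R_{01}\ket{-_1}&=[\la-\xi_1]\,r(\theta_1)\ket{-_1}\bra{+_0}.
\end{align*}
In view of (\ref{uv}), the first line gives (\ref{up}) and the second gives (\ref{down}).

\medskip
{\bf 3. Exchanging two columns.} Let $l=k+1\le N$, and let the superscript $s$ denote the exchange of the parameters $\xi_k$ and $\xi_l$. Then
\begin{equation}\label{exch}
\cB(\la)X=X\cB^s(\la),\qquad X=R_{kl}(\xi_k-\xi_l;\theta_l)P_{kl}.
\end{equation}
This is the usual Yang--Baxter argument. Let $Y$ be $X$ with $\theta_l$ replaced by $\theta_l-\eta\sigma_0^z$. By the ice rule, $X$ commutes with the factors of $T$ and $\widehat T$ belonging to the columns $i<k$, while $Y$ commutes with those of the columns $i>l$. For the remaining factors apply (\ref{DYBE}), multiplied on the right by $P_{kl}$. In the spaces $(0,k,l)$ with parameters $(\la,\xi_k,\xi_l)$ it gives $TY=XT^s$. In the spaces $(k,l,0)$ with parameters $(\xi_k,\xi_l,-\la)$ it gives $Y\widehat T^s=\widehat TX$. Since the diagonal matrix $\cK$ commutes with $Y$, we obtain $\cT X=X\cT^s$, and hence (\ref{exch}).

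\section{Partition Function}

Denote by $\ket{0}$ and $\ket{\bar0}$ the states $\ket{+\dots+}$ and $\ket{-\dots-}$. The partition function with domain wall boundary conditions is
\begin{equation}\label{Z}
Z_N(\{\la\},\{\xi\})=\bra{\bar0}\,\cB(\la_1)\cdots\cB(\la_N)\,\ket{0},\qquad Z_0=1.
\end{equation}
Let $\ket{e_j}$ be the state whose only up spin is in column $j$. For $N\ge1$ the function (\ref{Z}) has the following three properties.

\begin{enumerate}[i)]
\item {\it $Z_N$ is symmetric in $\xi_1,\dots,\xi_N$.}

This follows from (\ref{exch}), because $X$ multiplies $\bra{\bar0}$ and $\ket{0}$ by the same non-zero number $[\xi_k-\xi_l+\eta]$.

\item {\it As a function of $\la_1$, the ratio $Z_N/f(\la_1)$ is a polynomial of degree at most $N-1$ in $x_1$.}

The covector $\bra{\bar0}\cB(\la)$ has only the $N$ components
\[
\psi_j(\la)=\bra{\bar0}\cB(\la)\ket{e_j},\qquad j=1,\dots,N.
\]
Let $W$ be the linear span of these functions of $\la$, all other parameters being fixed. Then $\dim W\le N$, and $Z_N$ belongs to $W$ as a function of $\la_1$. By (\ref{exch}),
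\[
[\xi_k-\xi_l+\eta]\,\bra{\bar0}\cB^s(\la)=\bra{\bar0}\cB(\la)X.
\]
As $X$ does not depend on $\la$, this shows that $W^s\subset W$. Iterating, we see that $W$ contains the functions $\psi_j$ for every ordering of $\xi_1,\dots,\xi_N$.

The last component is explicit. Applying (\ref{down}) $N-1$ times and then (\ref{one}), we find
\[
\psi_N(\la)=g(\xi_N)\prod_{m=0}^{N-1}r(\theta+m\eta)\cdot f(\la)\prod_{k\ne N}(x-u_k).
\]
Hence $W$ contains the $N$ functions
\begin{equation}\label{basis}
f(\la)\prod_{k\neq j}(x-u_k),\qquad j=1,\dots,N.
\end{equation}
The products in (\ref{basis}) are proportional to the Lagrange polynomials for the distinct points $u_1,\dots,u_N$, so these functions are linearly independent. They therefore span $W$, which proves ii).

\item {\it With $Z_{N-1}$ depending on $\la_2,\dots,\la_N$ and $\xi_2,\dots,\xi_N$, we have}
\begin{equation}\label{rec}
Z_N\big|_{\la_1=\xi_1}=\rho_N\,f(\xi_1)g(\xi_1)\,Z_{N-1}\prod_{k=2}^N[\xi_1-\xi_k+\eta][\xi_1+\xi_k+\eta](x_k-v_1),
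\end{equation}
{\it where} $\rho_N=\prod_{i=1}^N r\big(\theta+(N+1-2i)\eta\big)$.

We apply the factors of $\cT(\xi_1)$ to $\bra{+_0}\bra{\bar0}$ from left to right. The first is $[\eta]P_{01}$ and gives $[\eta]\bra{-_0}\bra{e_1}$. The following ones, except the last, meet only down spins. They contribute the weights $a(\xi_1\mp\xi_k)$ for $k\ge2$ and $\cK_-(\xi_1)$. The last one, followed by $\ket{-_0}$, contributes $[2\xi_1]\,r(\theta+(N-1)\eta)$. Since $[\eta][2\xi_1]\cK_-(\xi_1)=f(\xi_1)g(\xi_1)$, we get
\[
\bra{\bar0}\cB(\xi_1)=r\big(\theta+(N-1)\eta\big)f(\xi_1)g(\xi_1)\prod_{k=2}^N[\xi_1-\xi_k+\eta][\xi_1+\xi_k+\eta]\;\bra{e_1}.
\]
The first spin is now up. By (\ref{up}), each $\cB(\la_i)$ with $i\ge2$ can be replaced by $(x_i-v_1)\cB'(\la_i)r(\theta_1)$. This operator acts on a state of $N-1$ spins of which $N-i$ are down, so that $\theta_1=\theta+(N+1-2i)\eta$. This gives (\ref{rec}).
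\end{enumerate}

\begin{lemma}\label{unique}
Only one sequence of functions with $Z_0=1$ satisfies i)--iii).
\end{lemma}
Suppose that $Z_{N-1}$ is known. By iii) and i) we know $Z_N$ at $\la_1=\xi_1,\dots,\xi_N$. The polynomial in ii) is then known at the $N$ distinct points $u_1,\dots,u_N$, which determines it. \qed

\begin{thm}[Filali--Kitanine]\label{main}
For every $N\geq 1$,
\begin{align}
Z_N={}&(-1)^{N(N-1)/2}\,C_N\,\det M\nonumber\\
&\times\frac{\prod\limits_{i,j=1}^N[\la_i+\xi_j][\la_i-\xi_j][\la_i+\xi_j+\eta][\la_i-\xi_j+\eta]}
{\prod\limits_{1\le i<j\le N}[\xi_j+\xi_i][\xi_j-\xi_i][\la_j-\la_i][\la_j+\la_i+\eta]},\label{result}
\end{align}
where
\[
C_N=\prod_{i=1}^N\frac{[\theta+(N-2i)\eta]}{[\theta+(N-i)\eta]}
\]
and $M$ is the $N\times N$ matrix with entries
\begin{equation}\label{M}
M_{ij}=\frac{[\theta+\zeta+\xi_j][\zeta-\xi_j]}{[\theta+\zeta+\la_i][\zeta+\la_i]}\cdot
\frac{[2\la_i][\eta]}{[\la_i+\xi_j][\la_i-\xi_j][\la_i+\xi_j+\eta][\la_i-\xi_j+\eta]}.
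\end{equation}
\end{thm}
Put $p_j(x)=(x-u_j)(x-v_j)$ and $y_j=[\xi_j]^2$, so that $M_{ij}=f(\la_i)g(\xi_j)/p_j(x_i)$. By (\ref{trig}) and (\ref{uv}), the right hand side of (\ref{result}) is
\[
C_N\,D_N\prod_{i=1}^Nf(\la_i)g(\xi_i),\qquad
D_N=\frac{\det\Big(\prod_{k\neq j}p_k(x_i)\Big)_{i,j=1}^N}{\prod_{i<j}(x_i-x_j)(y_j-y_i)}.
\]
It equals $1$ for $N=0$, and by Lemma \ref{unique} it remains to verify i)--iii) for it.

The numerator and the denominator of $D_N$ are both antisymmetric in the $\xi_j$, which gives i). The numerator is a polynomial of degree at most $2N-2$ in $x_1$ and vanishes at $x_1=x_2,\dots,x_N$, which gives ii). At $x_1=u_1$ only the first entry of the first row survives, and the row $k\ge2$ of the complementary minor has the factor $p_1(x_k)$. Thus
\[
\frac{D_N\big|_{\la_1=\xi_1}}{D_{N-1}}=\prod_{k=2}^N\frac{p_k(u_1)}{y_1-y_k}\cdot\frac{p_1(x_k)}{x_k-u_1}
=\prod_{k=2}^N[\xi_1-\xi_k+\eta][\xi_1+\xi_k+\eta](x_k-v_1).
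\]
Together with
\[
\frac{C_N}{C_{N-1}}=\frac{\prod_{i=1}^N[\theta+(N-2i)\eta]}{[\theta+(N-1)\eta]\prod_{i=1}^{N-1}[\theta+(N-1-2i)\eta]}=\rho_N,
\]
this gives iii). \qed

In \cite{FilK10} the matrix (\ref{M}) is also written as $M_{ij}=\cK_+(\la_i)M^+_{ij}+\cK_-(\la_i)M^-_{ij}$, where
\[
M^\pm_{ij}=\frac{1}{[\la_i\mp\xi_j+\eta]}\left(\frac1{[\la_i\pm\xi_j]}-\frac{[\theta\mp\eta]}{[\theta][\la_i\pm\xi_j+\eta]}\right).
\]
The addition formula gives $[\theta][t+\eta]-[\theta\mp\eta][t]=[\eta][\theta\pm t]$. Hence $p_j(x_i)M_{ij}^\pm=[\eta][\la_i\mp\xi_j][\theta\pm\la_i+\xi_j]/[\theta]$, and the two forms agree by (\ref{factor}).

\medskip
\noindent{\bf Remark.} In the preprint version of \cite{FilK10} the constant $(-1)^{N(N-1)/2}C_N$ is misprinted as
\[
(-1)^N\prod_{i=1}^N\left(\frac{[\theta+(N-2i)\eta]}{[\theta+(N-2i+1)\eta]}\right)^{N-i+1}.
\]
Already for $N=1$ this differs by a sign from the direct evaluation (\ref{one}). The value of $Z_1$ and the recursion relation at $\la_1=\xi_1$ stated in \cite{FilK10} coincide with (\ref{one}) and (\ref{rec}), and they force the constant in (\ref{result}). The product $C_N$ also appears in the trigonometric formula of \cite{Fil11}. The rest of the statement is unchanged.

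\section*{Conclusion}

The determinant formula follows from the exchange of columns, one frozen double row and a count of dimensions. The symmetry of $Z_N$ in the $\la_i$, its behaviour under $\la_i\to-\la_i-\eta$ and the recursion relation at $\la_N=-\xi_1$, which are inputs of the original proof, can now be read from (\ref{result}).

The proof also locates the role of the reflecting end. Apart from being diagonal, the matrix $\cK$ enters only through (\ref{factor}) and its special case $\la=\xi$. This identity says that the weight of one double row with one column is a function of $\la$ times a function of $\xi$. For the SOS model without reflection the corresponding weight is $[\eta][\theta-\la+\xi]/[\theta]$, which does not separate in this way.

\end{document}
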